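\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Induced Rainbow Paths:\\A Short Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A path in a properly colored graph is ``rainbow'' if its vertices have pairwise different colors. Basavaraju, Chandran, Francis and Murali proved that a properly colored graph $G$ has at least $s!/2$ induced rainbow paths on $s$ vertices if it has no $K_{2,r}$ subgraph and $\chi(G)\geq (r-1)(s-1)(s-2)/2+s$, or if it has girth $g\geq 5$ and $\chi(G)\geq s^{1+\frac{4}{g-4}}$. We give a short, self-contained proof of this theorem. The first bound comes from sorting the vertices by the length of a longest induced decreasing path ending at them. The second comes from a union bound, which shows that most members of a natural family of rainbow paths have no chord. No result from extremal graph theory is needed. The method also shows that $\chi(G)\geq 3s^{1+\frac{2}{g-4}}$ suffices in the second case, and it recovers the results of the same authors on induced oriented trees in graphs of high girth.
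\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs are finite and simple, colorings are proper vertex colorings, and $\chi(G)$ is the chromatic number of $G$. A graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to $F$. Thus, in a $K_{2,r}$-free graph any two vertices have at most $r-1$ common neighbors. The \emph{length} of a path or cycle is its number of edges, and a graph has \emph{girth at least $g$} if it has no cycle of length less than $g$. An \emph{$s$-path} is a path on $s$ vertices, where $s$ is always a positive integer. A \emph{chord} of a path is an edge joining two of its non-consecutive vertices, and a path without chords is \emph{induced}. A path in a colored graph is \emph{rainbow} if no color occurs on it twice.

The following terms concern only the results on trees. An \emph{oriented graph} is obtained from a graph by directing each edge, and it inherits the paths, cycles, girth and chromatic number of that graph. It is \emph{acyclic} if it has no directed cycle. An \emph{out-tree} (\emph{in-tree}) is a rooted tree with all edges directed away from (towards) the root. A \emph{kernel} (\emph{antikernel}) is an independent set containing an out-neighbor (in-neighbor) of every vertex outside it. An oriented graph is \emph{bikernel-perfect} if each of its induced subgraphs has a kernel and an antikernel.

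\section{Preliminaries}

\subsection{Aravind's Conjecture}

By the Gallai--Roy theorem~\cite{Gallai,Roy}, a colored graph $G$ always has a rainbow $\chi(G)$-path. Gy\'arf\'as~\cite{Gyarfas} showed that a triangle-free graph $G$ always has an induced $\chi(G)$-path. Aravind asked for one path with both properties (see~\cite{Babu}).

\begin{conjecture}[Aravind]
In every coloring of a triangle-free graph $G$, some induced $\chi(G)$-path is rainbow.
\end{conjecture}

To our knowledge the conjecture is open. Babu, Basavaraju, Chandran and Francis~\cite{Babu} proved it when the girth is at least $\chi(G)$. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} showed that sufficiently large chromatic number forces an induced rainbow $s$-path in graphs of girth at least five, and Scott and Seymour~\cite{SS} extended this to graphs of bounded clique number. For triangle-free graphs, Aravind, Gupta and Mathew~\cite{AGM} recently obtained an induced rainbow path on $(\log\chi(G))^{1/2-o(1)}$ vertices. When short cycles or $K_{2,r}$ are excluded, polynomial bounds are given by the main theorem of Basavaraju, Chandran, Francis and Murali~\cite{BCFM}.

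\begin{restatable}[\cite{BCFM}]{theorem}{mainthm}\label{thm:main}
A colored graph $G$ has at least $s!/2$ distinct induced rainbow $s$-paths whenever one of the following holds:
\begin{enumerate}[label=(\roman*),nosep]
\item $G$ is $K_{2,r}$-free, where $r\geq 2$, and $\chi(G)\geq (r-1)(s-1)(s-2)/2+s$.
\item $G$ has girth at least $g$, where $g\geq 5$, and $\chi(G)\geq s^{1+\frac{4}{g-4}}$.
\end{enumerate}
\end{restatable}

\subsection{Our results}

Our main contribution is a simpler proof of Theorem~\ref{thm:main}. It is given in full in Sections~\ref{sec:k2r} to~\ref{sec:many}.

The only earlier proof we know is that of~\cite{BCFM}. It recolors the graph, grows a maximal induced tree greedily, and accounts for every color skipped on the way. For~(ii), trees with fewer than $g$ vertices are treated separately. For larger trees, the skipped colors become edges of an auxiliary graph of girth at least $g/2$, whose size is estimated with the Tur\'an-type bounds for odd and even girth from~\cite{FS}.

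For~(i) we need no recoloring: we run the usual proof of the Gallai--Roy theorem with induced paths in place of paths. For~(ii) we do not try to steer a path around its chords. Instead, we encode a family of rainbow paths by sequences of integers and observe that a chord makes about $g/2$ entries of the sequence redundant. A given chord then occurs in at most a fraction $1/s^2$ of the paths, and there are fewer than $s^2/2$ possible chords. This one count replaces the greedy tree, the auxiliary graph, the Tur\'an-type bounds and the case analysis.

\begin{remark}
The greedy labeling used for~(ii), and the fact that any decreasing sequence of labels can be followed by a path, are due to Babu et al.~\cite{Babu}; the labeling is also used in~\cite{BCFM}. The count of common neighbors in~(i) and the final averaging over orderings of the colors are as in~\cite{BCFM}. All of these are proved below. Random embedding is a familiar tool: see~\cite{SV} for trees in graphs of high girth and~\cite{HMST} for induced subgraphs.
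\end{remark}

Two further results come from the same observation, and neither is needed for Theorem~\ref{thm:main}. First, replacing the union bound by Rosenfeld's counting method~\cite{Rosenfeld} halves the term $\frac{4}{g-4}$ in the exponent, at the cost of a constant factor.

\begin{restatable}{theorem}{exponentthm}\label{thm:exponent}
Let $g\geq 5$ and $h=\lfloor (g-3)/2\rfloor$. A colored graph $G$ of girth at least $g$ with $\chi(G)\geq 3s^{1+1/h}$ has at least $s!/2$ distinct induced rainbow $s$-paths. In particular, $\chi(G)\geq 3s^{1+\frac{2}{g-4}}$ suffices.
\end{restatable}

\begin{remark}
For girth $7$ or $8$ this gives the bound $3s^{3/2}$, whereas the better of the two bounds in Theorem~\ref{thm:main} is quadratic in $s$. When $g$ is large compared with $\log s$, Theorem~\ref{thm:main}(ii) is the stronger statement.
\end{remark}

Second, the union bound applies to trees as well as paths, so it yields both high-girth results of~\cite{BCFM} on oriented graphs. We do not revisit the results of that paper on excluded orientations of $K_{2,r}$.

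\begin{restatable}[\cite{BCFM}]{theorem}{treethm}\label{thm:trees}
Let $D$ be an oriented graph of girth at least $g$, where $g\geq 5$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $D$ is acyclic and $\chi(D)\geq s^{1+\frac{4}{g-4}}$, then every out-tree and every in-tree on $s$ vertices is an induced subgraph of $D$.
\item If $D$ is bikernel-perfect and $\chi(D)\geq 2s^{1+\frac{4}{g-4}}$, then every oriented tree on $s$ vertices is an induced subgraph of $D$.
\end{enumerate}
\end{restatable}

\subsection{Notation}

Suppose that the colors of a colored graph are totally ordered. A \emph{lower neighbor} of a vertex $v$ is a neighbor whose color is smaller than that of $v$. A path $v_1v_2\ldots v_m$ is \emph{decreasing} if each $v_{i+1}$ is a lower neighbor of $v_i$, and we say that it \emph{ends} at $v_m$. Decreasing paths are rainbow.

\section{Induced rainbow paths}\label{sec:paths}

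In Sections~\ref{sec:k2r} and~\ref{sec:girth}, $G$ is a colored graph with an arbitrary total order on its colors. We find one induced decreasing $s$-path in each case of Theorem~\ref{thm:main}, and then vary the order.

\subsection{$K_{2,r}$-free graphs}\label{sec:k2r}

\begin{lemma}\label{lem:k2r}
If $G$ is $K_{2,r}$-free and $\chi(G)\geq (r-1)(s-1)(s-2)/2+s$, then $G$ has an induced decreasing $s$-path.
\end{lemma}

\begin{proof}
Suppose not. Then $V(G)=V_1\cup\dots\cup V_{s-1}$, where $v\in V_i$ if a longest induced decreasing path ending at $v$ has $i$ vertices. Let $P$ be such a path for $v\in V_i$, and let $w\in V_i$ be a lower neighbor of $v$. The decreasing path $Pw$ has $i+1$ vertices, so it is not induced. Hence $w$ is a common neighbor of $v$ and one of the other $i-1$ vertices of $P$. It follows that $v$ has at most $(r-1)(i-1)$ lower neighbors in $V_i$.

Coloring $G[V_i]$ greedily, in increasing order of the given colors, therefore takes at most $(r-1)(i-1)+1$ colors. This gives the contradiction
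\[
\chi(G)\leq\sum_{i=1}^{s-1}\big((r-1)(i-1)+1\big)=\frac{(r-1)(s-1)(s-2)}{2}+s-1.\qedhere
\]
\end{proof}

\subsection{Graphs of girth at least 5}\label{sec:girth}

Let $G$ have girth at least $g\geq 5$, and put $h=\lfloor (g-3)/2\rfloor$, so that $h\geq (g-4)/2$. Since $2(h+1)<g$, \emph{any two vertices are joined by at most one path of length $h+1$}.

Going through the vertices in increasing order of color, give each vertex $v$ the least positive integer $\alpha(v)$ not given to any of its lower neighbors, and call $\alpha(v)$ the \emph{label} of $v$. Adjacent vertices get different labels, so the largest label $k$ is at least $\chi(G)$. Fix a vertex $v_1$ with label $k$. For each vertex $v$ and each positive integer $c<\alpha(v)$, fix a lower neighbor of $v$ with label $c$; one exists by the definition of $\alpha(v)$.

Every sequence $a=(a_1,\ldots,a_{m-1})$ of positive integers with sum less than $k$ now defines a decreasing path $P(a)=v_1v_2\ldots v_m$: let $v_{i+1}$ be the fixed lower neighbor of $v_i$ with label $\alpha(v_i)-a_i$.

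\begin{proposition}\label{prop:chord}
If $v_iv_j$ is a chord of $P(a)$ with $i<j$, then $i<j-h$, and the $h$ entries $a_{j-h},\ldots,a_{j-1}$ are determined by $i$, $j$ and the entries $a_1,\ldots,a_{j-h-1}$.
\end{proposition}

\begin{proof}
The chord closes a cycle, so $j-i\geq g-1>h$. The entries $a_1,\ldots,a_{j-h-1}$ determine $v_1,\ldots,v_{j-h}$, and in particular $v_{j-h}$ and $v_i$. Now $v_{j-h}v_{j-h+1}\ldots v_jv_i$ is the only path of length $h+1$ between these two vertices. So $v_{j-h},\ldots,v_j$ are determined, and the entries in question are the successive differences of their labels.
\end{proof}

\begin{lemma}\label{lem:girth}
If $\chi(G)\geq s^{1+\frac{4}{g-4}}$, then $G$ has an induced decreasing $s$-path.
\end{lemma}

\begin{proof}
Note that $k\geq s^{1+\frac{4}{g-4}}\geq s$. There are $\binom{k-1}{s-1}$ sequences of $s-1$ positive integers with sum less than $k$, as one sees by taking partial sums. Choose one of them, $a$, uniformly at random.

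Fix $i<j$ and consider the sequences for which $v_iv_j$ is a chord of $P(a)$, supposing that there are any. By Proposition~\ref{prop:chord}, deleting $a_{j-h},\ldots,a_{j-1}$ is an injective operation on these sequences. It leaves $s-1-h$ positive integers with sum less than $k-h$. Hence the probability that $v_iv_j$ is a chord is at most
\begin{equation}\label{eq:count}
\frac{\binom{k-1-h}{s-1-h}}{\binom{k-1}{s-1}}
=\prod_{t=1}^{h}\frac{s-t}{k-t}
\leq\Big(\frac{s}{k}\Big)^{h}
\leq s^{-\frac{4h}{g-4}}
\leq\frac{1}{s^2}.
\end{equation}
There are fewer than $s^2/2$ pairs $i<j$, so $P(a)$ is induced with probability greater than $1/2$.
\end{proof}

\subsection{Counting the paths}\label{sec:many}

\mainthm*

\begin{proof}
Let $q$ be the number of colors used. By Lemma~\ref{lem:k2r} or Lemma~\ref{lem:girth}, each of the $q!$ orders of the colors makes some induced rainbow $s$-path decreasing. A given rainbow $s$-path is decreasing, read from one end or the other, for at most $2q!/s!$ of the orders. So there are at least $s!/2$ such paths.
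\end{proof}

\subsection{A smaller exponent}\label{sec:exponent}

\exponentthm*

\begin{proof}
By the averaging in the last proof, it is enough to find an induced decreasing $s$-path for each order of the colors. We keep the notation of Section~\ref{sec:girth}. Put $b=s^{1/h}$ and $d=\lceil 2b\rceil\leq 3b$, so that $(s-1)d<k$. For $1\leq j\leq s$, let $N_j$ be the number of sequences $a\in\{1,\ldots,d\}^{j-1}$ for which $P(a)$ is induced. As $N_1=1$, it suffices to prove, by induction on $j$, that $N_j\geq bN_{j-1}$ for $2\leq j\leq s$.

Appending one entry to the sequences counted by $N_{j-1}$ gives $dN_{j-1}$ sequences. Such a sequence fails to be counted by $N_j$ only if its path has a chord $v_iv_j$. By Proposition~\ref{prop:chord}, this is impossible if $j\leq h+1$. Otherwise, a failing sequence is determined by $i$ and its first $j-h-1$ entries, which form a sequence counted by $N_{j-h}$. By the induction hypothesis, the number of failures is thus at most
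\[
sN_{j-h}\leq sb^{1-h}N_{j-1}=bN_{j-1}.
\]
In either case, $N_j\geq (d-b)N_{j-1}\geq bN_{j-1}$.
\end{proof}

\section{Induced oriented trees}\label{sec:trees}

To extend the count to trees, we attach one entry of the sequence to each non-root vertex. As before, $h=\lfloor (g-3)/2\rfloor$.

\begin{lemma}\label{lem:trees}
Let $D$ be an oriented graph of girth at least $g\geq 5$, and let $T$ be an oriented tree on $s$ vertices. Let $\alpha$ be a labeling of $V(D)$ by positive integers, with largest label $k\geq s^{1+\frac{4}{g-4}}$. Suppose that for every vertex $v$ and every positive integer $c<\alpha(v)$, the vertex $v$ has an out-neighbor with label $c$ and, unless $T$ is an out-tree, also an in-neighbor with label $c$. Then $T$ is an induced subgraph of $D$.
\end{lemma}

\begin{proof}
Fix such neighbors for all $v$ and $c$. Root $T$ (at its own root, if it is an out-tree), and order the children of each vertex. Choose uniformly at random a family $(a_w)$ of positive integers with sum less than $k$, indexed by the $s-1$ non-root vertices of $T$. Define $\phi\colon V(T)\to V(D)$ as follows. The root goes to a fixed vertex with label $k$. If $w$ is a child of $u$, then $\phi(w)$ is the fixed out-neighbor or in-neighbor of $\phi(u)$, according to the direction of the edge between $u$ and $w$, with label
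\begin{equation}\label{eq:label}
\alpha(\phi(w))=\alpha(\phi(u))-\sum_{w'}a_{w'},
\end{equation}
where $w'$ runs over the children of $u$ up to and including $w$. These labels are positive, since no entry is subtracted twice along a path from the root. The map $\phi$ preserves directed edges, and vertices at distance two in $T$ receive different labels.

Call a pair $x,y$ at distance at least two in $T$ \emph{bad} if $\phi$ is injective on the $x$--$y$ path of $T$ and $\phi(x),\phi(y)$ are adjacent. If $\phi$ is not an isomorphism onto an induced subgraph, then there is a bad pair. Indeed, take distinct non-adjacent $x,y$ whose images are equal or adjacent, with the distance between $x$ and $y$ as small as possible. If the images were equal, the distance would be at least three, and we could replace $y$ by its neighbor towards $x$. So the images are adjacent, and minimality gives the injectivity.

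Fix a pair $x,y$ that is bad for some family. Its distance in $T$ is at least $g-1\geq 2h+2$, so one of the two vertices, say $y$, is at distance more than $h$ from their lowest common ancestor. Let $y_0,y_1,\ldots,y_h=y$ be the last $h+1$ vertices on the path from the root to $y$. Since $x$ is not a descendant of $y_0$, neither $\phi(x)$ nor $\phi(y_0)$ depends on $a_{y_1},\ldots,a_{y_h}$. Whenever the pair is bad, $\phi(y_0)\ldots\phi(y_h)\phi(x)$ is the only path of length $h+1$ between $\phi(y_0)$ and $\phi(x)$. By~\eqref{eq:label}, the other entries then determine $a_{y_1},\ldots,a_{y_h}$. As in~\eqref{eq:count}, the pair is bad with probability at most $1/s^2$. Hence, for some family, no pair is bad.
\end{proof}

\treethm*

\begin{proof}
(i) Since $D$ is acyclic, we can define $\alpha(v)$ recursively as the least positive integer that is not the label of an out-neighbor of $v$. Adjacent vertices get different labels, so the largest label is at least $\chi(D)$, and Lemma~\ref{lem:trees} gives every out-tree. For in-trees, reverse all edges.

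(ii) For $c=1,2,\ldots$, as long as unlabeled vertices remain, take a kernel and an antikernel of the subgraph that they induce, and give label $c$ to the vertices of both. Every vertex with a label greater than $c$ then has an out-neighbor and an in-neighbor with label $c$. Each label class is a union of two independent sets, so the largest label is at least $\chi(D)/2$. Now apply Lemma~\ref{lem:trees}.
\end{proof}

\end{document}
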